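# Pairing and phase coexistence in spinless fermions and spin chains with strong next-nearest-neighbour repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless fermions on a chain with hopping $t$, nearest-neighbour interaction $U_1$ and next-nearest-neighbour repulsion $U_2$. The cluster Luttinger liquids of this model are known from numerics and perturbation theory. We prove that they are paired at finite coupling, uniformly in the system size, and we locate their boundaries at large $U_2$. Particles pair for $U_1<-4t$ at densities $0<n<\frac12$, and holes pair for $U_1>4t$ at $\frac13<n<\frac12$. In both cases the single-particle gap is $|U_1|-4t+O(t^{4/3}U_2^{-1/3})$, there is string order, and soft modes occur at half the Luttinger momentum of the paired species. For $|U_1|<4t$ we prove instead a first-order transition between a crystal of pairs and an unpaired liquid, whose limiting density we compute.

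## I. Introduction

Pairing in a number-conserving chain is marked by a gap for single particles in a spectrum that is otherwise gapless. Such phases are of interest because their interfaces with ordinary liquids are expected to bind Majorana modes [1,2].

A basic example is the chain with interactions up to next-nearest neighbours. Zhuravlev and Katsnelson [3] found by exact diagonalization that repulsion alone can produce a liquid of pairs. Mattioli *et al.* [4] and Dalmonte *et al.* [5] described this state as a cluster Luttinger liquid (CLL). Gotta, Mazza, Simon and Roux [6] then mapped the phase diagram numerically at four densities. They found an attractive and a repulsive CLL, with $c=3/2$ transitions to the ordinary liquid. They also conjectured that at $U_1=0$, large $U_2$ and $\frac13\le n<\frac12$, a crystal of pairs coexists with a liquid of density $\frac14$.

Related chains have been studied by numerics and effective theories [7,8]. Penc and Mila [9] obtained a similar coexistence in the extended Hubbard model at infinite repulsion. Rigorous results exist for a different number-conserving model of a superconducting wire [10]. To our knowledge, neither the gap of the CLL phases nor the coexistence has been proved at finite coupling. The classical ground states are extensively degenerate, so standard quantum Pirogov–Sinai theory [11] does not apply.

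In this article we prove both, over whole intervals of density, and obtain the exact boundaries as $U_2\to\infty$. The method is a space-time Peierls argument in the tradition of Ginibre and Kennedy [12]. We expand only along one path of defects and bound the remaining, possibly gapless, evolution in operator norm. A different Peierls argument for gapless magnets was given by Yin and Lucas [13].

Section II presents the model and the results, and Sec. III the method. Section IV treats $|U_1|>4t$ and Sec. V treats $|U_1|<4t$.

## II. Model and overview of the phase diagram

### A. Hamiltonian

On a ring of $L$ sites with $N=nL$ particles, consider

$$H=\sum_j\left[-t(c_j^\dagger c_{j+1}+\mathrm{h.c.})+U_1n_jn_{j+1}+U_2n_jn_{j+2}\right].\tag{1}$$

We set $t=1$ and denote the ground-state energy by $E_0(N,L)$. By particle-hole symmetry it suffices to treat $n\le\frac12$.

The periodic spin chain is $H_s=V-T$. Here $V$ is the interaction in (1), and $T=\sum_jT_j$, where $T_j$ moves a particle across the bond $(j,j+1)$ with amplitude $+1$. In the occupation basis, $H$ differs from $H_s$ by a sign $(-1)^{N-1}$ on one bond. The ground-state energies satisfy

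$$E_s\le E_0\le E_s+\frac{\pi^2}{2L}.\tag{2}$$

The first inequality follows by taking absolute values of the wave function. For the second, when $N$ is even, multiply the positive ground state of $H_s$ by $\exp(i\pi\sum_jjn_j/L)$.

### B. Observables

We use the gaps and the single-particle correlation function,

$$\Delta_q=E_0(N+q,L)+E_0(N-q,L)-2E_0(N,L),\qquad G(r)=\langle c_0^\dagger c_r\rangle .$$

The paired species has occupation $m_j=n_j$ if $U_1<0$, and $m_j=1-n_j$ if $U_1>0$. The second choice follows the picture of Ref. [3]. Set $M=\sum_jm_j$ and define a parity string (compare Ref. [7]),

$$\mathcal O(r)=(-1)^{m_0m_1+m_rm_{r+1}+\sum_{j=1}^rm_j}.$$

We write configurations as words in $0$ and $1$. Let $\chi_j$ be the indicator that sites $j-1,\dots,j+4$ read $001100$.

The energy density $e(n)=\lim E_0/L$ is convex. It is the minimum energy per site among translation-invariant states of the infinite spin chain with density $n$. We call an ergodic minimizer a *homogeneous ground state*. We use the standard fact that, at each chemical potential, the smallest and largest ground-state densities are attained by homogeneous ground states [14].

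### C. Summary of results

Put

$$u=|U_1|/2,\qquad W=U_2-u,\qquad \delta=W^{-1/3}.$$

**Theorem 1 (paired phases).** Let $I$ be a closed interval of positive length, contained in $(0,\frac12)$ if $U_1<0$ and in $(\frac13,\frac12)$ if $U_1>0$. There are constants $W_0,\Gamma_0$, depending only on $I$, with the following property. Suppose that

$$W\ge W_0,\qquad |U_1|\ge4+\Gamma_0\delta .$$

Then for all sufficiently large $L$, and all $N$ with $n\in I$ and $M$ even:

(a) The single-particle gap satisfies $\Delta_1\ge\delta$ and $\Delta_1=\min(|U_1|,\,2U_2-|U_1|)+O(1)$. If $U_2\ge2|U_1|$, then

$$\Delta_1=|U_1|-4+O(\delta).\tag{3}$$

(b) The pair gap is $\Delta_2=O(\delta^2)$. Its average over the allowed values of $N$ is $O(1/L)$.

In every ground state of definite momentum, moreover:

(c) $G(r)$ decays exponentially for $1\le r\le L/2$, uniformly in $L$.

(d) $\langle\mathcal O(r)\rangle\ge1-O(\delta)$ for every $r$.

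(e) There are eigenstates with the same $N$, momentum transfer $\pm\pi M/L$, and excitation energy at most $200/L$.

The constants in $O(\cdot)$ depend only on $I$.

**Theorem 2 (coexistence).** Fix $|U_1|<4$ and define

$$n_*=\frac{\nu}{1+2\nu},\qquad \nu=\frac1\pi\arccos\left(-\frac{U_1}{4}\right).\tag{4}$$

For every sufficiently large finite $U_2$, the function $e(n)$ is exactly affine on an interval $[n_-,\frac12]$ with $n_-=n_*+o(1)$. Every homogeneous ground state with density in this interval is of one of two kinds:

- a crystal, with $n=\frac12$ exactly and $\langle\chi_0\chi_{4r}\rangle\ge\frac14-o(1)$ uniformly in $r\ge2$;
- an unpaired liquid, with $n=n_*+o(1)$ and $\langle n_0n_1\rangle=o(1)$.

At any fixed $n<n_*$, translation-invariant ground states also have $\langle n_0n_1\rangle=o(1)$. Here $o(1)$ refers to $U_2\to\infty$.

The two theorems show that the thresholds $U_1=\pm4$ are asymptotically sharp. Theorem 1 also covers the strong-coupling parts of the lines $U_2=|U_1|$ simulated in Refs. [4–6]. Its momenta $\pi n$ and $\pi(1-n)$ are those of the structure-factor peaks found there.

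At $U_1=0$, Theorem 2 proves the coexistence conjectured in Ref. [6], including the limiting density $\frac14$. It also corrects its range: coexistence occurs for $\frac14<n<\frac13$, where Ref. [6] expected an ordinary liquid. At any fixed $n<\frac13$ it occurs, for large $U_2$, when

$$-4<U_1<-4\cos\frac{\pi n}{1-2n}.$$

At $n=\frac15$ this is the window $-4<U_1<-2$, which is absent from the diagram of Ref. [6].

## III. Method

### A. Jumps and pinned words

The interaction $V$ is a sum over triples of consecutive sites. We call the triples $101$ and $111$ *hard*. A jump $ab10cd\leftrightarrow ab01cd$ changes four triples. It creates or destroys a hard triple unless it is

$$001000\leftrightarrow000100.\tag{5}$$

We call (5) a *soft jump* and all other jumps *hard*.

Apart from its ends, a stretch without hard triples is a concatenation of the blocks of Ref. [6]:

$$A=1100,\qquad B=0,\qquad C=100 .$$

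Soft jumps exchange $CB$ and $BC$. Let $\rho_A,\rho_B,\rho_C,\rho_h$ be the frequencies per site of $001100$, $000$, $00100$ and hard triples. Counting particles and sites gives

$$2\rho_A+\rho_C=n+O(\rho_h),\qquad \rho_B+\rho_C=1-2n+O(\rho_h).\tag{6}$$

To *pin* a word is to restrict the Hamiltonian to configurations containing it at a given place. This removes all jumps touching the word. Suppose a pinned word is replaced by one with the same first two and last two letters. All other triples and jumps are unchanged, so the restricted Hamiltonian changes by a constant. The lattice may change length.

In particular, each of the edits

$$000\to00,\qquad111\to11,\qquad010\to0110,\qquad101\to1001\tag{7}$$

removes one triple and adds only triples from $\{001,100,011,110\}$. The edits can be applied simultaneously to overlapping pinned triples. Indeed, a configuration is a walk whose vertices are two-letter words and whose steps are triples. Each edit replaces one step by a walk with the same endpoints.

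The cost of pinning is controlled by the identity

$$\langle P\psi,(H-E)P\psi\rangle=-\langle P\psi,H(1-P)\psi\rangle,\tag{8}$$

valid for any projector $P$ and any eigenvector $\psi$ of energy $E$.

### B. A bound on the energy of an interface

Let $K$ be a diagonal operator minus $T$, restricted to a finite set $\Omega$ of configurations. Fix a family of *defects*, each labelled soft or hard. A defect is a condition on at most ten consecutive sites, and each site enters a bounded number of defects. Every hard triple is a hard defect.

Let $\mathbf 1$ be the sum of the basis vectors. The Dyson series writes $Z=\langle\mathbf 1,e^{-\beta K}\mathbf 1\rangle$ as an integral with positive weights over trajectories in $\Omega$ during the time interval $[0,\beta]$.

To each trajectory we attach a graph. Its vertices are the jumps, together with one vertex for time $0$ and one for time $\beta$. Its edges are the maximal time intervals during which a given defect is present. The trajectory is *crossed* if the graph connects $0$ to $\beta$.

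All trajectories are crossed if some subfamily of defects has an odd number of members in every configuration. In the corresponding subgraph, $0$ and $\beta$ are then the only vertices of odd degree, so they are connected.

**Lemma 1.** Assume the following.

(i) Every trajectory is crossed.

(ii) A soft jump either changes no defect or replaces one soft defect by another. At most $z$ soft jumps destroy a given soft defect.

(iii) For each nonempty set $S$ of defects, $K\ge E_*+\lambda|S_{\rm soft}|+w|S_{\rm hard}|$ on the configurations containing $S$.

Then $K\ge E_*+\gamma$ for every $\gamma\ge0$ that satisfies either

$$\gamma\le\min(\lambda-z-\Gamma w^{-1/3},\,w/2)\quad\text{with } w>\Gamma^3,\tag{9}$$

or $\gamma\le\min(\lambda,w)-\Gamma$. The constant $\Gamma$ depends only on the number of defects per site.

*Proof.* We first choose a skeleton in each trajectory. Take a shortest path from $0$ to $\beta$, preferring a hard edge whenever consecutive vertices are joined by several edges.

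Every hard jump on the path is incident to a hard edge. If that edge leads to another path vertex, minimality makes the two vertices consecutive, and the path itself uses a hard edge between them. Thus every hard jump on the path either meets a hard path edge or has a hard edge leading off the path.

For each hard jump meeting no hard path edge, select one such outgoing edge. Keep only one selected edge for each far endpoint. By minimality, a vertex off the path has at most three neighbours on it, so at least a third of the selected edges are kept.

The *skeleton* consists of the path and these side edges. If it has $b$ hard edges, the path has at most $3b$ hard jumps. For $w\ge1$ we therefore only increase a weight by inserting a factor $w$ for each hard edge and a factor $w^{-1/3}$ for each hard jump on the path.

Next, fix a skeleton, including the bonds, directions and times of its jumps, and sum over all other jumps. Between successive skeleton times, this sum is bounded by the evolution under $K$ restricted to configurations containing the skeleton defects then present. That set is nonempty, because the path covers all times. Each prescribed jump has norm at most one. By (iii), the total weight is at most

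$$|\Omega|\,e^{-\beta E_*}\prod_{\text{soft edges}}e^{-\lambda s}\prod_{\text{hard edges}}e^{-ws},$$

where $s$ is the duration of an edge. The durations of the path edges add up to at least $\beta$. We can thus extract $e^{-\beta\gamma}$ and lower their decay rates by $\gamma$.

Finally, we sum over skeletons along the path, using edge durations as integration variables. A side edge contributes $w\int_0^\infty e^{-ws}ds=1$. Let $\Gamma/2$ bound the number of choices of a jump ending a given edge, of the next edge with its time direction, and of an optional side edge with its far jump. At a soft jump the next edge is determined. Under (9), one step along a soft or a hard edge therefore contributes at most

$$\frac{z+\frac12\Gamma w^{-1/3}}{\lambda-\gamma}<1\qquad\text{or}\qquad\frac{w}{w-\gamma}\cdot\frac{\Gamma w^{-1/3}}2<1,$$

respectively. The last edge is not integrated and contributes at most $w$. The geometric series converges, so $Z\le\mathrm{const}\cdot e^{-\beta(E_*+\gamma)}$ with a constant independent of $\beta$. Since $K$ has a nonnegative ground state, letting $\beta\to\infty$ proves the claim.

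Under the second condition on $\gamma$, use the path alone, without inserted factors. Each step then contributes at most $\frac12$. ∎

## IV. Phase diagram for $|U_1|>4$

### A. Classical limit

Add to $H_s$ the term $uN$ if $U_1<0$, or $u(L-3N)$ if $U_1>0$. This leaves the gaps unchanged and gives

$$\tilde H=-T+\sum_j\left[u\,m_j(1-n_{j-1}-n_{j+1})+U_2n_{j-1}n_{j+1}\right].$$

Denote its ground-state energy by $\tilde E(N,L)$. Only three triples have nonzero energy:

| | energy $u$ (soft) | energy $W$ (hard) | energy $W+u$ (hard) | allowed blocks |
|---|---|---|---|---|
| $U_1<0$ | $010$ | $111$ | $101$ | $A,\ B$ |
| $U_1>0$ | $000$ | $101$ | $111$ | $A,\ C$ |

These triples are the defects of this section. By (5), condition (ii) holds with $z=2$.

Call the triples in the first two columns *odd*. They are exactly those with $m_j(1+m_{j-1}+m_{j+1})\equiv1\pmod2$. Summing over $j$ shows that their total number has the parity of $M$. Likewise, $\mathcal O(r)=-1$ exactly when an odd number of them are centred in $1,\dots,r$.

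At the densities considered, a sector with $M$ even contains a configuration without defects, so $\tilde E\le0$. A sector with $M$ odd contains one with a single soft defect, so $\tilde E\le u$.

### B. The pair gap

Let $N_s$ and $N_h$ count soft and hard triples, and let $\psi\ge0$ be normalized. For a soft jump between $x$ and $y$, use $2\psi_x\psi_y\le\psi_x^2+\psi_y^2$. For a hard jump, let $x$ contain a hard triple that the jump destroys, and use

$$2\psi_x\psi_y\le\tfrac W8\psi_x^2+\tfrac8W\psi_y^2 .$$

A triple is touched by four bonds, and a configuration admits at most $L$ jumps. Hence

$$\langle T\rangle\le2\langle N_s\rangle+\tfrac W2\langle N_h\rangle+\tfrac{8L}W .\tag{10}$$

If $\langle\tilde H\rangle\le L/W$, it follows that $(u-2)\langle N_s\rangle+\frac W2\langle N_h\rangle\le9L/W$. We may assume $u-2\ge\delta$. For translation-invariant $\psi$ we then have

$$\langle N_s\rangle/L,\quad\langle N_h\rangle/L,\quad\langle T_j\rangle\;=\;O(\delta^2).\tag{11}$$

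Choose a slightly larger admissible interval $I'$ containing $I$ in its interior.

**Lemma 2.** For large $L$, densities in $I'$ and either parity of $M$, changing $(N,L)$ by the particle number and length of an allowed block changes $\tilde E$ by $O(\delta^2)$.

*Proof.* The ground state $\varphi$ of $\tilde H$ is positive and translation invariant, and it satisfies (11). For an allowed block $X$, let $P$ pin the word $00X$. By (6) and (11), $\langle P\rangle$ is bounded below by a positive constant. By (8) and (11), the normalized state $P\varphi$ has energy $\tilde E+O(\delta^2)$.

Replacing $00X$ by $00$ or by $00XX$ preserves this energy. This gives trial states in both adjacent sectors. Exchanging the roles of the sectors gives the reverse inequalities. ∎

The vectors $(\Delta N,\Delta L)$ of the allowed blocks are $(2,4),(0,1)$ or $(2,4),(1,3)$. In both cases they generate all changes that preserve the parity of $M$. Hence $\tilde E(N+2,L)-\tilde E(N,L)=O(\delta^2)$, and (2) gives $\Delta_2=O(\delta^2)$. The sum of $\Delta_2$ over the allowed $N$ telescopes and is bounded. This proves (b).

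### C. The single-particle gap

Let $E_*$ be the least of $\tilde E(N-1,L)$, $\tilde E(N,L)$ and $\tilde E(N+1,L)$, so that $E_*\le0$. We claim that (iii) holds in all three sectors with

$$\lambda=u-O(\delta^2),\qquad w=W-O(\delta^2).\tag{12}$$

Fix a small $\theta>0$, depending only on $I$, and pin a set $S$ of defects.

If $|S|\le\theta L$, remove them by the edits (7). This lowers the restricted Hamiltonian by their classical energy and changes $(N,L)$ by $O(|S|)$. The new sector is joined to one of the three reference sectors by $O(|S|)$ block steps, all at densities in $I'$. By Lemma 2 its energy is at least $E_*-O(\delta^2)|S|$.

If $|S|>\theta L$, use (10). The remaining jumps do not touch pinned triples, so these may be omitted from its right-hand side. The restricted Hamiltonian is therefore at least their classical energy minus $8L/W\le8\delta^3|S|/\theta$. This proves (12).

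In the sectors $N\pm1$, every configuration has an odd number of odd triples, so (i) holds. For $W_0$ and $\Gamma_0$ large enough, Lemma 1 gives $\tilde E(N\pm1,L)\ge E_*+\gamma$ with

$$\gamma=\min(u-2-O(\delta),\,W/3)\ge\delta .$$

The minimum defining $E_*$ is therefore attained at $N$, and

$$\tilde E(N\pm1,L)-\tilde E(N,L)\ge\gamma.\tag{13}$$

The second alternative of Lemma 1 also bounds this difference below by $\min(u,W)-O(1)$.

For the upper bounds, take $P\varphi$ from Lemma 2 with $X=A$, and insert $r$ blocks after the pinned word. Of the two types $B$ and $C$, use $r-1$ blocks of the allowed type and one of the other. Put the latter at position $i$ with amplitude proportional to $\sin(\pi i/(r+1))$. This nonnegative state has $M$ odd and energy at most

$$\tilde E(N,L)+u-2\cos\frac\pi{r+1}+O(\delta^2).$$

Returning to $(N\pm1,L)$ by Lemma 2 costs $O(r\delta^2)$. With $r=\lceil1/\delta\rceil$, the left side of (13) is at most $u-2+O(\delta)$.

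Inserting instead the word $11100$ for $U_1<0$, or $10100$ for $U_1>0$, bounds it by $W+O(\delta^2)$. Finally, $U_2\ge2|U_1|$ is equivalent to $u\le W/3$. Together with (2), these bounds prove (a).

### D. Characterization of the CLL phases

Let $\psi$ be a ground state of $H$ with definite momentum.

*Single-particle correlations.* We use the argument of Hastings and Koma [15], which here needs a gap only in the sectors $N\pm1$. Choose $\mu$ so that both sectors lie $\Delta_1/2$ above $\psi$ for $H-\mu N$. Evolving with this operator, define

$$f(s)=\langle\{c_0^\dagger(s),c_r\}\rangle=\int e^{i\omega s}\,d\varrho(\omega).$$

The measure $\varrho$ has total mass zero, total variation at most two, and no support in $|\omega|<\Delta_1/2$. Its mass on $\omega<0$ is $G(r)$.

The fermionic Lieb–Robinson bound [15,16] states that $|f(s)|\le\mathrm{const}\cdot e^{-r}(e^{v|s|}-1)$, with constants independent of $L$. Now

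$$\int\operatorname{erf}\!\left(\frac{\omega\sqrt r}2\right)d\varrho(\omega)=\frac1{i\pi}\int f(s)\,e^{-s^2/r}\,\frac{ds}s .$$

The left side differs from $-2G(r)$ by at most $2e^{-\Delta_1^2r/16}$. The right side is exponentially small: use the Lieb–Robinson bound for $|s|\le r/2v$ and $|f|\le2$ elsewhere. This proves (c).

*String order.* Let $\Pi$ project on $\mathcal O(r)=-1$ in the sector $N$. On its range, (i) holds by the parity count of Sec. IV A, and (iii) holds by (12). Lemma 1 and (2) give

$$\langle\Pi\psi,(H-E_0)\Pi\psi\rangle\ge\left(\gamma-\frac{\pi^2}{2L}\right)\langle\Pi\rangle .$$

Only jumps on at most six bonds change $\mathcal O(r)$. The state $|\psi|$ is translation invariant and satisfies (11). By (8), the left side is $O(\delta^2)$. Hence $\langle\Pi\rangle=O(\delta)$, which proves (d).

*Soft modes.* String order allows us to use half of the Lieb–Schultz–Mattis twist [17]. Extend $m_j$ periodically and set

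$$F_j=(-1)^{m_jm_{j+1}}\exp\Big(\frac{i\pi}L\sum_{k=j+1}^{j+L}k\,m_k\Big),\qquad F=\frac1L\sum_{j=1}^LF_j .$$

Then $F_0^*F_r=\mathcal O(r)$, and $F_{j+L}=F_j$ because $M$ is even. Translating a configuration by one site multiplies $F$ by $e^{i\pi M/L}$. Thus $F\psi$ and $F^*\psi$ have the momenta stated in (e). By (d), their squared norms are at least $\frac12$.

A jump changes all but three of the $F_j$ by at most $\pi/L$, so it changes $F$ by at most $(\pi+6)/L$. Therefore

$$\langle F\psi,(H-E_0)F\psi\rangle+\langle F^*\psi,(H-E_0)F^*\psi\rangle=\langle[F^*,[H,F]]\rangle\le\frac{100}L .$$

Both terms are nonnegative. This proves (e) and completes the proof of Theorem 1. ∎

## V. Phase diagram for $|U_1|<4$

In this section $h=U_1/2$ is fixed, and constants may depend on it.

### A. Hard-core limit

We first find the limiting energy, by a construction analogous to that of Ref. [9]. For $|x|<2$ let

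$$\Phi(x)=\frac1\pi\int_0^\pi\max(0,\,x+2\cos k)\,dk,\qquad\Phi'(x)=\frac1\pi\arccos\left(-\frac x2\right).$$

This is the largest eigenvalue per site of $T+xN$ for the infinite XX chain. On an open chain of $r$ sites that eigenvalue is at most $r\Phi(x)$, as one sees by concatenating copies.

Consider translation-invariant states whose energy per site $\varepsilon$ stays bounded as $U_2\to\infty$. They have $\rho_h=O(1/U_2)$. In a box of fixed length $\ell$, the weight of configurations with a hard triple therefore tends to zero.

After appending two empty sites, the remaining configurations of the box are words in $A,B,C$. The blocks $A$ are immobile. Each run of $B$ and $C$ is an open XX chain whose particles are the blocks $C$. Hence

$$\langle T_j\rangle+x\rho_C\le\Phi(x)(\rho_B+\rho_C)+O(1/\ell)+o(1).$$

Since $\ell$ is arbitrary and $\langle n_0n_1\rangle=\rho_A+O(\rho_h)$, Eq. (6) yields, for each fixed $x$,

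$$\varepsilon\ge2(h-x)\rho_A+xn-\Phi(x)(1-2n)-o(1).\tag{14}$$

For upper bounds, use the XX ground state of blocks $B$ and $C$, and the crystal $AAA\cdots$. They give

$$e(n)\le xn-\Phi(x)(1-2n)\ \text{ when }\ \frac n{1-2n}=\Phi'(x),\qquad e(\tfrac12)\le\frac h2.\tag{15}$$

For $0<n<n_*$ the corresponding $x$ is less than $h$. Comparing (14) and (15) gives $\rho_A=o(1)$, which is the last claim of Theorem 2.

Taking $x=h$ and using convexity shows that $e(n)\to hn-\Phi(h)(1-2n)$ on $[n_*,\frac12]$. Note that $n_*<\frac13$. At finite $U_2$, choose a supporting line $\mu n-p$ of $e$ at $n=\frac5{12}$. Then

$$\mu\to h+2\Phi(h),\qquad p\to\Phi(h)>0,\qquad3p-\mu\to\Phi(h)-h=\Phi(-h)>0.\tag{16}$$

Thus $\kappa=\min(1,\,p,\,3p-\mu)$ stays bounded away from zero.

A limit that is affine does not exclude a small curvature at every finite $U_2$. We exclude it by showing that interfaces keep a positive energy.

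### B. Energy of an interface

A *segment* is an open chain on sites $0,\dots,\ell-1$ whose end sites are pinned empty. Sites outside it count as empty. Concatenated segments do not interact. Repeating a state periodically and using the supporting line gives

$$K_\ell:=H_s-\mu N+p\ell\ge0\tag{17}$$

on every segment. We call an end *liquid* if the word read inward from it begins with $00$ or $0100$.

**Lemma 3.** On segments with $\ell\ge4$ and a liquid left end, $K_\ell\ge\sigma:=\kappa^4/768$.

*Proof.* Write a normalized state as $\varphi=\varphi_B+\varphi_C$, according to whether it begins with $00$ or $0100$. Let $q=\|\varphi_C\|^2$. Let $D,D_B,D_C$ be the values of the quadratic form $K_\ell$ on these three vectors. Only one bond connects the two parts, so

$$D_B+D_C\le D+2\sqrt{q(1-q)}\le D+1.$$

Delete the first site of $\varphi_B$ and the first three sites of $\varphi_C$. By (17), $D_B\ge p(1-q)$ and $D_C\ge(3p-\mu)q$. If $D>\kappa/2$ we are done. Otherwise $q(1-q)\ge\kappa^2/16$.

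Place the mirror image of $\varphi$ to the left of $\varphi$. The product $\Psi$ has $\langle\Psi,K_{2\ell}\Psi\rangle=2D$. Project it on the word $00|0100$ at the junction, and change that word to $00|1000$. Call the resulting unnormalized vector $\Psi'$. Then

$$\langle\Psi',K_{2\ell}\Psi\rangle=-q(1-q),\qquad\langle\Psi',K_{2\ell}\Psi'\rangle=qD_B+(1-q)D_C\le D+1 .$$

The Cauchy–Schwarz inequality for the nonnegative form $K_{2\ell}$ gives $\kappa^4/256\le2D(D+1)\le3D$. ∎

**Lemma 4.** For large $U_2$ and all $r\ge2$, we have $K_\ell\ge\sigma/8$ on each of the sets

$$\Omega_1=\{\chi_0=1,\ \chi_{4r}=0\}\quad(\ell\ge4r+4),\qquad\Omega_2=\{\chi_0=1,\ N\ne2r\}\quad(\ell=4r).$$

*Proof.* Consider the cells $\{j,\dots,j+3\}$, $j\in4\mathbb Z$, contained in the segment. A *wall* is a border between two cells with different $\chi$. Both sites next to a wall are empty.

Read from a wall into the cell with $\chi=0$. Either one finds a liquid end, or one finds $0101$, $0111$ or $01101$. For each position and orientation, the first case is one soft defect. The other three are hard defects, as are all hard triples. We check the hypotheses of Lemma 1.

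(i) Suppose a trajectory is not crossed. Let $y_j\in\{0,1\}$ be the parity of the number of walls currently to the left of cell $j$ whose edges are connected to time $0$. Initially $y_j=1-\chi_j$, and finally $y_j=0$. All walls created or destroyed by one jump lie in the same component, so $y_j$ can change only when $\chi_j$ does. In $\Omega_1$ this is a contradiction at $j=4r$.

In $\Omega_2$, let $N_j$ be the number of particles in cell $j$, and set $Q=\sum_jy_j(2-N_j)$. Initially $Q=2r-N\ne0$, and finally $Q=0$. However, both kinds of jump conserve $Q$:

- A jump inside a cell preserves every $N_j$, and a cell whose $\chi_j$ changes has $N_j=2$.
- A jump between cells $j$ and $j+4$ has $\chi_j=\chi_{j+4}=0$ before and after it. It changes no $y$, and $y_j=y_{j+4}$.

This is again a contradiction.

(ii) A soft jump moves a particle that has no other particle within distance two, before or after the jump. It cannot alter an occurrence of $001100$, $0101$, $0111$ or $01101$. Hence it changes no defect, and $z=0$.

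(iii) Each hard defect pins a hard triple, and each triple is pinned by at most three defects. Each edit (7) of a hard triple lowers $K_\ell$ by $U_2-O(1)$. By (17), $K_\ell\ge U_2|S_{\rm hard}|/4$.

Alternatively, cut at all soft walls of $S$. Each cut produces a liquid end, and each piece has length at least four and two ends. Lemma 3, its mirror image and (17) give $K_\ell\ge\sigma|S_{\rm soft}|/2$.

Averaging the two bounds gives (iii) with $E_*=0$, $\lambda=\sigma/4$ and $w=U_2/8$. For large $U_2$, condition (9) allows $\gamma=\sigma/8$. ∎

### C. Phase separation

Let $[n_-,n_+]$ be the interval on which $e(n)=\mu n-p$. It contains $\frac5{12}$. Take any homogeneous ground state with density in this interval, and fix $r\ge2$.

Restrict the state to sites $0,\dots,4rR-1$ and add an empty site at each end. The expectation of the operator (17) is bounded independently of $R$.

Now measure $\chi_{4rk}$ for $k=1,\dots,R-1$. This removes only hard jumps, on at most seven bonds for each $k$. By the Cauchy–Schwarz inequality, the hard jumps on one bond contribute $O(\sqrt{\rho_h})$. The measurement therefore costs $O(RU_2^{-1/2})$.

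For each outcome, cut just to the left of every measured cell with $\chi=1$. The pieces are segments, to which (17) and Lemma 4 apply. Dividing by $R$ and letting $R\to\infty$ gives, uniformly in $r$,

$$\mathbb P\Big(\chi_0=1\text{ and }\big[\chi_{4r}=0\ \text{ or }\ \textstyle\sum_{j=0}^{4r-1}n_j\ne2r\big]\Big)\le\eta=O(U_2^{-1/2}).\tag{18}$$

For $i=0,\dots,3$, let $Y_i$ be the limiting average of $\chi_{i+4r}$ over $r$, which exists by Birkhoff's theorem. Averaging (18) over $r$ gives $\mathbb E[Y_i(1-Y_i)]\le\eta$. Ergodicity gives $\sum_iY_i=4\rho_A$ almost surely. Since $\min(Y,1-Y)\le2Y(1-Y)$, the number $4\rho_A$ lies within $8\eta$ of an integer. As $0\le4\rho_A\le1$, only two cases remain.

*The crystal: $\rho_A\ge\frac14-2\eta$.* By (18), $\langle\chi_0\chi_{4r}\rangle\ge\frac14-3\eta$. With at least the same probability, the first $4r$ sites contain exactly $2r$ particles. The empirical density converges almost surely to $n$, so $n=\frac12$.

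*The liquid: $\rho_A\le2\eta$.* Insert $\varepsilon=\mu n-p$ and (16) into (14). Any limit point $\bar n$ of the density as $U_2\to\infty$ satisfies

$$(x-h)\bar n\le[\Phi(x)-\Phi(h)](1-2\bar n)\qquad\text{for all }|x|<2 .$$

Letting $x\to h$ from both sides gives $\bar n=\Phi'(h)(1-2\bar n)$, that is, $\bar n=n_*$.

Both $n_-$ and $n_+$ are attained by homogeneous ground states, and $n_-\le\frac5{12}\le n_+$. Hence $n_+=\frac12$ and $n_-=n_*+o(1)$. This proves Theorem 2. ∎

## VI. Conclusions

We have proved that both cluster liquids of Hamiltonian (1) have a single-particle gap, exponentially decaying single-particle correlations, string order and gapless neutral excitations at finite coupling. At large $U_2$ their boundaries tend to $U_1=\pm4t$, and the gap is given by (3).

Between these values, a crystal of pairs coexists with an unpaired liquid whose limiting density is (4). For $n<\frac13$, a coexistence region therefore separates the attractive CLL from the unpaired liquid at large $U_2$. This differs from the direct transition seen numerically at moderate coupling.

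Several questions remain open. We have not optimized the constants, and we do not claim that the proofs reach the couplings of existing simulations. The pair gap is shown to be small at every density, but to vanish only on average, so further weak ordering of the pairs is not excluded. We have not proved algebraic decay of pair correlations or the values of the central charge. Finally, the theorems leave shrinking windows around $|U_1|=4t$, and they do not determine how the $c=3/2$ lines meet the coexistence region.
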